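\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\QED}{\mbox{}\hfill\rule{5.6pt}{6pt}\medskip\par}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathscr Z}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rr}{\mathsf r}

\title{Resolution into periodic motions and free waves\\ for a two-state quantum dissipative system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the large time behavior of a two-state quantum system coupled to wave fields, for every smooth compactly supported form function and every wave speed. No Wiener condition or Fermi golden rule is assumed. Up to a phase and a free wave, each finite energy solution approaches, in the energy norm, a compact set of periodic solutions. The main step is to show that a solution which does not radiate is periodic, although infinitely many incommensurable frequencies may be decoupled from the field. Examples show that ``periodic'' cannot be replaced by ``stationary''. We also find a necessary and sufficient condition for the asymptotic stability of the symmetric ground state, critical coupling included, and environments in which the antisymmetric state is stable.
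\end{abstract}

{\small\noindent{\bf Keywords.} Open quantum systems. Soliton resolution. Asymptotic stability.\\
{\bf Math.~Subject Classification.} 35Q40, 35B40, 34M35.}

\section{Introduction}

This work deals with the system
\begin{equation}\label{SW}
i\frac{\ud}{\ud t}u_j=u_j-u_{1-j}+u_j\int_{\R^n}\sigma\psi_j\ud z,\qquad
\Big(\frac1{c^2}\partial^2_{tt}-\Delta\Big)\psi_j=-\sigma|u_j|^2,\qquad j\in\{0,1\},
\end{equation}
proposed by Goudon and Rota Nodari \cite{GRN}. The complex amplitudes $u_j(t)$ satisfy $|u_0|^2+|u_1|^2=1$, and the real fields $\psi_j(t,z)$ represent the environment. Our only standing assumptions are
\[
n\ge3,\qquad c>0,\qquad \sigma\in C_c^\infty(\R^n;\R),\qquad\sigma\not\equiv0 .
\]
With $\Gamma=(-\Delta)^{-1}\sigma$, the strength of the coupling is measured by $\kappa=\int\sigma\Gamma\ud z>0$.

The model belongs to a family of Hamiltonian systems in which friction results from the emission of waves \cite{CL,BdB,GV,GRN2}. According to \cite[Theorems~2.3 and 2.4]{GRN}, the symmetric standing wave ($u_0=u_1$) is orbitally stable for $\kappa<2$ and unstable for $\kappa>2$, where two stable asymmetric ground states take over, while the antisymmetric standing wave ($u_0=-u_1$) is unstable. These statements do not tell whether the environment damps the quantum system, nor what becomes of a general solution.

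The usual approach to such questions requires that every frequency be coupled to the field. Under this Wiener condition, Komech, Spohn and Kunze \cite{KSK} proved that a confined classical particle relaxes to the stationary states, see also \cite{KKS} and the survey \cite{CKK}. Its local counterpart is the Fermi golden rule \cite{SoW}. For a Klein--Gordon equation with mean field interaction, Komech and Komech \cite{KK} allow finitely many decoupled frequencies in the continuous spectrum. The limit trajectories then have a compact time spectrum, and the Titchmarsh convolution theorem applies, see also \cite{Com}. However, the Fourier transform of a compactly supported $\sigma$ can vanish on infinitely many spheres. This is what produces the radiationless motions of classical electrodynamics \cite{Sch,BW}. The limit trajectories are then a priori only almost periodic, with an unbounded spectrum.

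We treat \eqref{SW} with no condition on the zeros of $\widehat\sigma$:
\begin{itemize}
\item we prove that all non-radiating solutions are periodic, up to the phase of $(u_0,u_1)$, and that they attract all finite energy solutions;
\item we deduce convergence to a standing wave under a mild arithmetic condition, which allows infinitely many decoupled frequencies;
\item we strengthen orbital stability into asymptotic stability, under a necessary and sufficient condition when $\kappa\le2$, and we show that the instability of the antisymmetric state has exceptions.
\end{itemize}
The study of limit trajectories through their time spectrum comes from \cite{KSK,KK}. In place of the Titchmarsh theorem we analyze their singularities in complex time. Two incommensurable frequencies would force these singularities to collide, and the equation keeps them apart.

Section~\ref{sec:Ham} reformulates the problem and contains the statements. Section~\ref{sec:ode} studies the differential equation which governs the singularities, and Section~\ref{sec:rigid} uses it to prove periodicity. We return to the Cauchy problem in Section~\ref{sec:dyn}. Some facts on the wave equation are checked in the Appendix.

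\section{Hamiltonian formulation and non-radiating solutions}\label{sec:Ham}

\subsection{Reduction of the model}

Let $\mathbb H=\dot H^1(\R^n)\times L^2(\R^n)$ be the real Hilbert space with norm $\|(\psi,\varpi)\|^2=\int(|\nabla\psi|^2+c^{-2}\varpi^2)\ud z$, and let $\U(t)$ be the free wave group on $\mathbb H$. We set
\[
x+iy=2\overline{u_0}u_1,\qquad w=|u_0|^2-|u_1|^2,\qquad \psi=\psi_0-\psi_1,\qquad\Psi=(\psi,\partial_t\psi).
\]
Then $S=(x,y,w)$ lies on the unit sphere $\mathbb S^2$. With $\mathsf g=(\Gamma,0)$ and $\mathsf b=(0,-c^2\sigma)$, system \eqref{SW} gives
\begin{gather}
\dot x=-hy,\qquad \dot y=hx+2w,\qquad \dot w=-2y,\label{Bloch}\\
h=(\mathsf g|\Psi),\qquad \Psi(t)=\U(t)\Psi(0)+\int_0^tw(s)\,\U(t-s)\mathsf b\ud s.\label{Duh}
\end{gather}
In particular,
\begin{equation}\label{second}
\ddot w+4w=-2hx.
\end{equation}
The vector $S$ determines $(u_0,u_1)$ up to a common phase, and $\psi_0+\psi_1+\Gamma$ is a free wave. Hence standing waves of \eqref{SW} correspond to equilibria of \eqref{Bloch}-\eqref{Duh}, and orbital stability corresponds to Lyapunov stability in $\mathbb S^2\times\mathbb H$, which we simply call \emph{stability}.

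Since $\dot h=-(\mathsf b|\Psi)$ and $\|\mathsf g\|^2=\kappa$, the energy
\begin{equation}\label{energy}
\mathscr E=-2x+hw+\tfrac12\|\Psi\|^2=V(S)+\tfrac12\|\Psi+w\mathsf g\|^2,\qquad V(S)=-2x-\tfrac\kappa2w^2,
\end{equation}
is conserved. The solutions given by the contraction principle are therefore global and bounded. The equilibria are the pairs $(S,-w\mathsf g)$ where $S$ is one of
\[
S_\tau=(\tau,0,0),\quad\tau=\pm1,\qquad\qquad S_{\kappa,\pm}=\big(2/\kappa,0,\pm\sqrt{1-4/\kappa^2}\big)\quad(\kappa>2).
\]
The minimizers of $V$ are $S_{+1}$ if $\kappa\le2$, and $S_{\kappa,\pm}$ if $\kappa>2$. The other equilibria are not local minimizers. A solution \emph{relaxes} to an equilibrium if $(S(t),\Psi(t)-\U(t)\Psi_{\rm out})$ converges to it in $\mathbb S^2\times\mathbb H$ as $t\to+\infty$, for some $\Psi_{\rm out}\in\mathbb H$. A stable equilibrium is \emph{asymptotically stable} if all solutions starting close enough relax to it.

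\subsection{Non-radiating solutions}

The response of the environment is described by
\[
k(t)=-(\mathsf g|\U(t)\mathsf b)=c\int_{\R^n}\frac{\sin(c|\xi|t)}{|\xi|}|\widehat\sigma(\xi)|^2\frac{\ud\xi}{(2\pi)^n},\qquad
K(\omega)=\int_0^\infty k(t)e^{-i\omega t}\ud t,
\]
so that $K(0)=\kappa$. Convolutions with $k$ and its derivatives are always causal: $k*w(t)=\int_0^\infty k(s)w(t-s)\ud s$. The set of decoupled frequencies is
\[
\Z=\{0\}\cup\big\{\omega\in\R:\ \widehat\sigma(\xi)=0\text{ whenever }c|\xi|=|\omega|\big\}.
\]

\begin{lemma}\label{wave}
\begin{itemize}
\item[i)] The function $k$ is smooth and odd, $\mu:=k'(0)>0$, and $k^{(j)}(t)=O(|t|^{-3})$ at infinity for all $j\ge0$.
\item[ii)] We have $\Z=\{\im K=0\}$ and $\#(\Z\cap[-R,R])\le C(1+R)$. The function $K$ has finitely many real zeros. For each $\nu\in\Z$ there is $\varphi_\nu\in C_c^\infty(\R)$ with $\int\varphi_\nu(t)e^{i\lambda t}\ud t=\mathbf 1_{\lambda=\nu}$ for all $\lambda\in\Z$.
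\item[iii)] The space $\mathbb H$ can be identified isometrically with $L^2(\R;L^2(\mathbb S^{n-1}))$ so that $\U(t)f=f(\cdot-t)$ and $\mathsf b$ becomes a function $\varrho$ with $|\varrho(r)|\le C(1+|r|)^{-2}$. Its Fourier transform $\widehat\varrho(\omega)$ is smooth for $\omega\neq0$, rapidly decreasing, $O(|\omega|)$ at $0$, and vanishes exactly on $\Z$.
\end{itemize}
\end{lemma}

Item iii) is the translation representation of Lax and Phillips \cite{LP}. The lemma is proved in Appendix~\ref{app}.

We call \emph{non-radiating solution} a solution $S:\R\to\mathbb S^2$ of \eqref{Bloch} such that
\begin{equation}\label{NR}
h=-k*w,\qquad\operatorname{supp}\widehat w\subset\Z .
\end{equation}
All its derivatives are bounded. A smooth frequency cut-off turns $w$ into a bounded function with finite spectrum, that is, a trigonometric polynomial. So $w$ is almost periodic, its coefficients satisfy $|\lambda|^j|w_\lambda|\le\|w^{(j)}\|_\infty$, and by Lemma~\ref{wave}-ii) the series
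\begin{equation}\label{series}
w(t)=\sum_{\lambda\in\Z}w_\lambda e^{i\lambda t},\qquad h(t)=\sum_{\lambda\in\Z}h_\lambda e^{i\lambda t},\qquad h_\lambda=-K(\lambda)w_\lambda,
\end{equation}
converge absolutely with all their derivatives. Since $\widehat\varrho=0$ on $\Z$, the field
\[
\Psi_S(t)(r)=\int_{-\infty}^0w(t+s)\varrho(r+s)\ud s=-\int_0^\infty w(t+s)\varrho(r+s)\ud s
\]
is bounded by $C\|w\|_\infty/(1+|r|)$. It satisfies the Duhamel formula between any two times, and $\U(T)\Psi_S(t-T)\rightharpoonup0$ as $T\to\infty$, whence $(\mathsf g|\Psi_S)=-k*w$. Thus $(S,\Psi_S)$ is a finite energy solution of \eqref{Bloch}-\eqref{Duh}. We denote by $\mathscr N\subset\mathbb S^2\times\mathbb H$ the union of all these trajectories. It is compact, by the theorems of Ascoli and Lebesgue.

Equilibria are non-radiating. We call \emph{precessions} the other non-radiating solutions with $h$ constant. For them, \eqref{Bloch} is a rotation of speed $\omega=\sqrt{4+h^2}$ about the axis $(2,0,-h)/\omega$. So $w$ oscillates at frequency $\omega$ around $-ah/\omega$, where $a\in(-1,1)$ is the component of $S$ along the axis. Condition \eqref{NR} reads $K(\omega)=0$ and $h=\kappa ah/\omega$. The precessions are therefore
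\begin{itemize}
\item the \emph{free oscillations}, with $h=0$ and any constant $x\in(-1,1)$, which exist iff $K(2)=0$;
\item two orbits, with $h=\pm\sqrt{\omega^2-4}$, for each zero $\omega\in(2,\kappa)$ of $K$.
\end{itemize}

\subsection{Statement of the results}

\begin{theo}[Rigidity]\label{ThRig}
Every non-radiating solution is periodic. If $h$ is not constant and $2\pi/\omega$ is a period, then $\{j\in\mathbb N:\ j\omega\in\Z\}$ has positive lower density.
\end{theo}

This leads to the following condition, which does not depend on $c$:
\begin{equation}\label{A}
\text{for every $\omega>0$, the set $\{j\in\mathbb N:\ j\omega\in\Z\}$ has lower density $0$.}\tag{A}
\end{equation}

\begin{theo}[Resolution]\label{ThRes}
For every solution of \eqref{Bloch}-\eqref{Duh} with data in $\mathbb S^2\times\mathbb H$, there is $\Psi_{\rm out}\in\mathbb H$ such that
\[
\lim_{t\to+\infty}\operatorname{dist}\Big(\big(S(t),\Psi(t)-\U(t)\Psi_{\rm out}\big),\mathscr N\Big)=0,
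\]
and the compact set $\mathscr N$ consists of equilibria and periodic orbits. Under \eqref{A}, all solutions relax to equilibria iff $K$ has no zero in $\{2\}\cup(2,\kappa)$.
\end{theo}

\begin{theo}[Asymptotic stability]\label{ThStab}
\begin{itemize}
\item[i)] Let $\kappa\le2$. Then $S_{+1}$ is stable. It is asymptotically stable iff $K(2)\ne0$.
\item[ii)] Let $\kappa>2$. Then $S_{\kappa,\pm}$ are stable. They are asymptotically stable if \eqref{A} holds, or if
\begin{equation}\label{noemb}
4K(\lambda)\neq\kappa(\kappa^2-\lambda^2)\quad\text{for all }\lambda\in\Z.
\end{equation}
For any given $\sigma$, the speeds $c$ which violate \eqref{noemb} form a finite set or a sequence tending to $0$.
\end{itemize}
\end{theo}

\begin{theo}[Instability]\label{ThInst}
If $\kappa>2$, then $S_{+1}$ is unstable. If $K(2)\ne0$, then $S_{-1}$ is unstable. If $K(2)=0$ and $\sigma$ is replaced by $\gamma\sigma$, then $S_{-1}$ is stable for small $\gamma>0$ and unstable for large $\gamma$.
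\end{theo}

\begin{proposition}[Examples]\label{PrEx}
Let $n=3$. Each of the following occurs for some radial $\sigma\ge0$ and some $c>0$:
\begin{itemize}
\item[i)] $K(2)=0$;
\item[ii)] $K(2)\ne0$ and there is a non-radiating solution with $h$ not constant.
\end{itemize}
\end{proposition}

\begin{rmk}
The first assertion of Theorem~\ref{ThInst} is in \cite[Theorem~2.4]{GRN}, which also states the instability of $S_{-1}$ without restriction. The eigenvalue count made there uses that $\widehat\sigma(\xi)/(|\xi|^2-a)$ is not square integrable for any $a>0$, which amounts to $\Z=\{0\}$. By Theorem~\ref{ThInst} and Proposition~\ref{PrEx}-i), some hypothesis is needed, and $K(2)\ne0$ is enough.
\end{rmk}

\begin{rmk}
Condition \eqref{A} allows $\Z$ to be infinite. Take the indicator of the unit ball, mollified by a tensor product. Then $\Z/c$ is the zero set of the Bessel function $J_{n/2}$. Its gaps exceed $\pi$ and tend to $\pi$, so no positive difference occurs infinitely often, and \eqref{A} holds.
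\end{rmk}

Three points are not settled here. We do not prove in general that the limit set in Theorem~\ref{ThRes} is a single periodic orbit. We do not decide the asymptotic stability of $S_{\kappa,\pm}$ when \eqref{A} and \eqref{noemb} both fail, nor the stability of $S_{-1}$ at intermediate coupling when $K(2)=0$.

\section{Analysis of the asymptotic equation}\label{sec:ode}

Near a complex singularity, the rescaled potential $\pm h$ will solve $p''''=pp'''$ in a half-plane. We classify the relevant solutions. The proof combines a coefficient estimate at an extremal point, as in the theory of Bloch functions \cite{Bonk}, with the trace formula for the growth of areas under a linear flow \cite[Ch.~V]{Tem}.

\begin{proposition}\label{Liou}
Let $p$ be holomorphic on $\{\re s>0\}$, with $|p(s)|\le C/\re s$ and $p''''=pp'''$. Then either $p\equiv0$, or $p(s)=-4/(s-s_0)$ with $\re s_0\le0$.
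\end{proposition}

Assume $p\not\equiv0$ and set $F=p'''$. Cauchy's estimates give $p^{(j)}=O((\re s)^{-j-1})$. Since $p$ is not a polynomial and $F'=pF$, the function $F$ has no zero. Moreover $F-pp''+p'^2/2$ has zero derivative and vanishes at $+\infty$, so
\begin{equation}\label{first}
F=pp''-\tfrac12p'^2 .
\end{equation}

\begin{lemma}\label{65}
We have $A:=\sup(\re s)^4|F(s)|\le65$.
\end{lemma}

\Proof
The problem is invariant under $p\mapsto ap(a\cdot+ib)$, $a>0$, $b\in\R$. By Montel's theorem we may thus assume that the supremum is attained at $s=1$. This forces $p(1)=F'(1)/F(1)=-4$. With $s=(1+v)/(1-v)$, $|v|<1$, we have $\re s=(1-|v|^2)/|1-v|^2$. Hence
\[
\Upsilon(v)=\frac14\log\frac{F(s)}{F(1)}-2\log(1-v)=b_2v^2+b_3v^3+\dots
\]
satisfies $\re\Upsilon\le-\log(1-|v|^2)$, and in particular $|b_2|\le1$. Expanding, we find $b_2=p'(1)/2-1$ and $b_3=p'(1)+p''(1)/3-4/3$. So \eqref{first} becomes
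\[
F(1)=6+20b_2-2b_2^2-12b_3 .
\]
Let $L=\log2$. Since $\re\Upsilon(v/\sqrt2)\le L$, the Schwarz lemma shows that
\[
\frac1{v^2}\,\frac{\Upsilon(v/\sqrt2)}{2L-\Upsilon(v/\sqrt2)}=\frac{b_2}{4L}+\frac{b_3}{4\sqrt2L}\,v+\dots
\]
is bounded by $1$ on the unit disc. The Schwarz--Pick inequality yields
\[
12|b_3|\le48\sqrt2L\Big(1-\frac{|b_2|^2}{16L^2}\Big)\le47.1-6.1|b_2|^2 .
\]
For $b_2=te^{i\theta}$, $0\le t\le1$, the quantity
\[
|6+20b_2-2b_2^2|^2=400t^2+(6+2t^2)^2+40t(6-2t^2)\cos\theta-48t^2\cos^2\theta
\]
is non-decreasing in $\cos\theta$. Therefore $A\le\max_{0\le t\le1}(53.1+20t-8.1t^2)=65$.
\QED

\noindent{\bf Proof of Proposition~\ref{Liou}.}
We work on the ray $s=e^r$, $r\ge0$, and set $m(r)=s^4F(s)$, so that $|m|\le65$. Three integrations by parts give
\begin{equation}\label{mean}
\re\int_0^Rm\ud r=-6\re\int_1^{e^R}p\ud s+O(1)=-6\log|F(e^R)|+O(1)\ge24R-O(1).
\end{equation}
Both $p$ and $sp+4$ solve the linear equation $f''''=Ff$. In terms of
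\[
\Big(f,\ \frac{sf'}{\sqrt{10}},\ \frac{s^2f''}{5\sqrt2},\ \frac{s^3f'''}{10\sqrt5}\Big)
\]
they give two solutions $V_1=O(e^{-r})$ and $V_2=O(1)$ of a system $\frac{\ud}{\ud r}V=\mathbb MV$, where
\[
\mathbb M+\mathbb M^*=3\mathbb I+\mathbb D,\qquad
\mathbb D=\begin{pmatrix}-3&\sqrt{10}&0&\overline q\\ \sqrt{10}&-1&\sqrt5&0\\0&\sqrt5&1&\sqrt{10}\\ q&0&\sqrt{10}&3\end{pmatrix},\qquad q=\frac m{10\sqrt5}.
\]
The characteristic polynomial of $\mathbb D$ is $\nu^4-(35+|q|^2)\nu^2+94+6|q|^2-2\re m$, and $|q|^2\le8.5$. Its roots $\pm\nu_1,\pm\nu_2$, with $\nu_1,\nu_2\ge0$, thus satisfy
\[
\nu_1+\nu_2\le\Phi(\re m),\qquad\Phi(a)=\big(43.5+2\sqrt{145-2a}\big)^{1/2}.
\]
The function $\Phi$ is concave and decreasing on $[-65,65]$, and $\Phi(24)^2=43.5+2\sqrt{97}<64$.

Suppose that $V_1$ and $V_2$ are independent. The derivative of $\log|V_1\wedge V_2|^2$ is the trace of the Hermitian form $\mathbb M+\mathbb M^*$ on their span, so it is at least $6-\nu_1-\nu_2$. Jensen's inequality and \eqref{mean} give
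\[
\liminf_{R\to\infty}\frac1R\log|V_1\wedge V_2|^2(R)\ge6-\Phi(24)>-2 .
\]
This contradicts $|V_1\wedge V_2|=O(e^{-r})$. Hence $sp+4=s_0p$ for a constant $s_0$.
\QED

\section{Rigidity of the non-radiating solutions}\label{sec:rigid}

\subsection{Determining modes}

A \emph{complex} non-radiating solution is a bounded solution $S:\R\to\mathbb C^3$ of \eqref{Bloch} and \eqref{NR} with $x^2+y^2+w^2=1$. The expansions \eqref{series} remain valid. Since $0$ is isolated in $\Z$, there is $\phi\in L^1(\R)$, depending only on $\Z$, such that
\begin{equation}\label{ids}
w=w_0+\phi*y,\qquad\ddot h=-\mu w-k''*w,\qquad\dddot h=2\mu y+2k''*y .
\end{equation}

Let $\Lambda$ be the countable group generated by $\Z$. Let $\mathcal A$ be the Banach algebra of the series $\sum_{\Lambda}f_\lambda e^{i\lambda t}$ with norm $\sum|f_\lambda|$. Let $\mathcal B$ be the space of the series $\sum_{\Z}f_\lambda e^{i\lambda t}$ with norm $\sum(1+|\lambda|)|f_\lambda|$. The characters $\chi$ of the discrete group $\Lambda$ form a compact group $G$. The flow $\chi\mapsto(\chi(\lambda)e^{i\lambda t})_\lambda$ on $G$ has dense orbits and is ergodic for the Haar measure. The map $f\mapsto f^\chi=\sum\chi(\lambda)f_\lambda e^{i\lambda t}$ is an automorphism of $\mathcal A$ which commutes with derivatives, convolutions and complex conjugation.

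Given an additive map $\ell:\R\to\R$, in general discontinuous, we write $\bl=(\lambda,\ell(\lambda))$.

\begin{lemma}\label{modes}
Let $S$ be a complex non-radiating solution with $h\not\equiv0$.
\begin{itemize}
\item[i)] We have $x\in\mathcal A$, so that each $S^\chi$ is a complex non-radiating solution.
\item[ii)] There are $N>0$ and a holomorphic map $\Xi$ with values in $\mathcal B$ such that $\tilde w=\Xi\big((\tilde w_\lambda)_{|\lambda|\le N}\big)$ for every complex non-radiating solution $\tilde S$ with $\|\tilde w-w\|_{\mathcal B}$ small enough.
\item[iii)] For any $\ell$, we have $\sum|w_\lambda|e^{\bl\cdot\eta}<\infty$ for $\eta$ near $0$ in $\R^2$.
\end{itemize}
\end{lemma}

\Proof
By almost periodicity there is $0\le\varphi\in C_c^\infty(\R)$ with $\int\varphi(s)|h(t+s)|^2\ud s\ge1$ for all $t$. Multiply $\tilde x(t)=\tilde x(t+s)+\int_t^{t+s}\tilde h\tilde y$ by $\varphi(s)(\overline h\tilde h)(t+s)$, integrate and use \eqref{second}:
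\[
\tilde x(t)\int\varphi(s)(\overline h\tilde h)(t+s)\ud s
=\int\varphi(s)\overline h(t+s)\Big(-\frac{\ddot{\tilde w}+4\tilde w}2(t+s)+\tilde h(t+s)\int_t^{t+s}\tilde h\tilde y\Big)\ud s .
\]
After one integration by parts, the right hand side is a continuous polynomial map of $\tilde w$ from $\mathcal B$ to $\mathcal A$. For $\tilde w$ near $w$, the factor on the left is invertible in $\mathcal A$, by Wiener's lemma. So $\tilde x$ is a holomorphic function of $\tilde w$ with values in $\mathcal A$, which gives i).

Equation \eqref{second} now reads $\ddot{\tilde w}=\mathcal T(\tilde w)$, with $\mathcal T$ holomorphic from a neighborhood of $w$ in $\mathcal B$ to $\mathcal A$. Let $\Pi_N$ retain the frequencies in $\Z\setminus[-N,N]$. Then $\Pi_N\tilde w=\partial_t^{-2}\Pi_N\mathcal T(\tilde w)$, and $\partial_t^{-2}\Pi_N:\mathcal A\to\mathcal B$ has norm $O(1/N)$. For $N$ large, the implicit function theorem gives ii).

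Apply ii) to $S^\chi$ with $\chi(\lambda)=e^{i\bl\cdot\theta}$ and $\theta\in\R^2$ small. The function $\Xi\big((w_\lambda e^{i\bl\cdot\theta})_{|\lambda|\le N}\big)$ involves finitely many exponentials, so it is holomorphic near $0$ in $\mathbb C^2$. Its coefficients equal $w_\lambda e^{i\bl\cdot\theta}$ for real $\theta$, hence for complex $\theta$. This proves iii).
\QED

\subsection{The domain of holomorphy}

If $h$ is constant, $S$ is periodic. For the rest of Section~\ref{sec:rigid} we fix a real non-radiating solution with $h$ not constant, and an additive map $\ell$. Let $\Omega$ be the interior of
\[
\Big\{\eta\in\R^2:\ \sum|w_\lambda|e^{\bl\cdot\eta}<\infty\Big\}.
\]
It is convex, it contains $0$, and $\Omega=-\Omega$ because $w$ is real. On the tube $\Omega+i\R^2$ we define the holomorphic functions
\[
w^\chi(\zeta)=\sum\chi(\lambda)w_\lambda e^{\bl\cdot\zeta},\qquad y^\chi=-\tfrac12\dot w^\chi,\qquad h^\chi=-k*w^\chi .
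\]
From now on, dots and convolutions refer to the \emph{time lines} $t\mapsto\zeta+(it,0)$. Polynomial identities extend from $i\R^2$ to the tube. So the meromorphic function $x^\chi=-(\ddot w^\chi+4w^\chi)/(2h^\chi)$ has the holomorphic square $1-(y^\chi)^2-(w^\chi)^2$, and is itself holomorphic. In the same way \eqref{Bloch} holds on the tube, and each time line carries a complex non-radiating solution.

Set $M(\eta)=\max_{\chi\in G}|y^\chi(\eta)|$. This is also the supremum of $|y^\chi|$ on any time line with real part $\eta$. We have
\begin{equation}\label{coef}
|\lambda w_\lambda|e^{\bl\cdot\eta}\le2M(\eta),\qquad|x^\chi(\zeta)|+|w^\chi(\zeta)|\le C\big(1+M(\re\zeta)\big).
\end{equation}
Let $d(\eta)$ be the largest $d\le1$ such that $\eta+(a,0)\in\Omega$ for $|a|<d$.

\begin{lemma}\label{dom}
\begin{itemize}
\item[i)] If $\eta^j\in\Omega$ converges to $\eta\in\partial\Omega$, then $M(\eta^j)\to\infty$.
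\item[ii)] If $M(\eta^j)\to\infty$ and $w_\lambda e^{\bl\cdot\eta^j}=o(M(\eta^j))$ for each $\lambda$, then $d(\eta^j)^4M(\eta^j)$ is bounded.
\item[iii)] If $\Omega$ contains a line $\R\mathsf e$, then $\bl\cdot\mathsf e=0$ whenever $h_\lambda\ne0$.
\end{itemize}
\end{lemma}

\Proof
i) Otherwise, along a subsequence, the solutions on the time lines through $\eta^j$ are uniformly bounded and converge locally uniformly. The limit is a complex non-radiating solution. Testing against $\varphi_\lambda$ shows that its coefficients are $w_\lambda e^{\bl\cdot\eta}$. Then Lemma~\ref{modes}-iii) gives $\eta\in\Omega$, which is absurd.

ii) We use Zalcman's rescaling argument \cite{Zal}. Suppose that $d(\eta^j)^4M(\eta^j)\to\infty$. Let $a_j$ maximize $(d(\eta^j)/2-|a|)^4M(\eta^j+(a,0))$ over $|a|\le d(\eta^j)/2$, and set
\[
\tilde\eta^j=\eta^j+(a_j,0),\qquad d_j=d(\eta^j)/2-|a_j|,\qquad\epsilon_j=M(\tilde\eta^j)^{-1/4}.
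\]
Then $\epsilon_j^{-4}\ge M(\eta^j)$, $d_j/\epsilon_j\to\infty$, and $M(\tilde\eta^j+(a,0))\le16\epsilon_j^{-4}$ for $|a|\le d_j/2$. On the corresponding time lines, each Fourier coefficient of $\epsilon_j^4y$ tends to $0$ uniformly. Band-limited functions are dense in $L^1$ and $\Z$ is locally finite, so $\epsilon_j^4f*y\to0$ uniformly for every $f\in L^1(\R)$.

Pick $\chi_j$ realizing $M(\tilde\eta^j)$. Let $(X_j,Y_j,H_j)(s)$ be the value of $(\epsilon_j^4x^{\chi_j},\epsilon_j^4y^{\chi_j},\epsilon_jh^{\chi_j})$ at $\tilde\eta^j+(i\epsilon_js,0)$, for complex $|s|\le d_j/(2\epsilon_j)$. By \eqref{Bloch} and \eqref{ids},
\[
|Y_j|\le16,\quad|Y_j(0)|=1,\quad X_j^2+Y_j^2=o(1),\quad X_j'=-H_jY_j,\quad H_j'''=2\mu Y_j+o(1).
\]
Along a subsequence, $X_j$ and $Y_j$ converge locally uniformly to bounded entire functions, hence to constants. Then $H_j=-X_j'/Y_j\to0$ locally uniformly, which contradicts the last relation.

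iii) Suppose that $h_\lambda\ne0$ and, changing the sign of $\mathsf e$ if necessary, $\bl\cdot\mathsf e>0$. By convexity, $\Omega$ contains $\R\mathsf e+[-2r,2r]\times\{0\}$ for some $r\in(0,1)$. By \eqref{coef}, $M(j\mathsf e)$ and $M(j\mathsf e\pm(r,0))$ tend to infinity. The conclusion of ii) thus fails along every subsequence of $j\mathsf e\pm(r,0)$. So there are $\lambda_\pm$, necessarily non-zero, and a subsequence such that
\[
M(j\mathsf e\pm(r,0))\le C|w_{\lambda_\pm}|e^{j\bl_\pm\cdot\mathsf e}\le C'M(j\mathsf e).
\]
Pick $\chi_j$ realizing $M(j\mathsf e)$. By the three lines theorem, the functions $(x^{\chi_j},y^{\chi_j})(j\mathsf e+(it,0))/M(j\mathsf e)$ are uniformly bounded on $|\im t|<r$. A subsequence converges locally uniformly to some $(X,Y)$ with $Y\not\equiv0$. Hence $h^{\chi_j}=-\dot x^{\chi_j}/y^{\chi_j}$ stays bounded on each circle which avoids the zeros of $Y$. By the maximum principle it stays bounded on compact subsets of the strip. But
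\[
\Big|\int\varphi_\lambda(t)h^{\chi_j}(j\mathsf e+(it,0))\ud t\Big|=|h_\lambda|e^{j\bl\cdot\mathsf e}\to\infty,
\]
and $\varphi_\lambda$ has compact support, a contradiction.
\QED

Since $h$ is not constant, $\Omega$ does not contain $\R\times\{0\}$. Being open, convex and symmetric, it has the form
\begin{equation}\label{Om}
\Omega=\{\eta:\ \eta_2\in I,\ -\rho(-\eta_2)<\eta_1<\rho(\eta_2)\},
\end{equation}
where $I$ is a symmetric open interval and $\rho:I\to\R$ is concave. We are going to show that $\rho$ is affine.

\subsection{Separation of the singularities}

Fix a compact interval $I'\subset I$. We consider the points $\zeta$ whose real part satisfies $\eta_2\in I'$ and $0<\delta\le\delta_0$, where $\delta=\rho(\eta_2)-\eta_1$ and $\delta_0$ is small. Points with $\delta=0$ are called boundary points. Constants may depend on $I'$, but not on $\chi$, which we often omit.

Lemma~\ref{dom}-ii) gives $|y|\le C\delta^{-4}$. Integrating $\dot w=-2y$ and \eqref{ids} in $\eta_1$, starting from $\delta=\delta_0$, we obtain
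\begin{equation}\label{KO}
|x|+|y|\le C\delta^{-4},\qquad|w|\le C\delta^{-3},\qquad|\dot h|\le C\delta^{-2},\qquad|h|\le C\delta^{-1}.
\end{equation}
Let $\mu_1=k'''(0)/\mu$ and $\tilde k=k''-\mu_1k$. Then $\tilde k(0)=\tilde k'(0)=\tilde k''(0)=0$, so that
\[
\partial_t^4(\tilde k*w)=\tilde k'''(0)w+\tilde k''''*w=O(\delta^{-3}).
\]
Four integrations show that $\tilde k*w$ is bounded. The equation for $h$ is thus local up to a bounded term:
\begin{equation}\label{loc}
\ddot h=-\mu w+\mu_1h+O(1).
\end{equation}
We introduce the length scale
\[
\rr=\big[\max\big(1,|h|,|\dot h|^{1/2},|w|^{1/3},|y|^{1/4}\big)\big]^{-1}\ge\delta/C .
\]
By \eqref{Bloch} and \eqref{loc}, $|\dot h|\le\rr^{-2}$, $|\ddot h|\le C\rr^{-3}$, $|\dot w|\le C\rr^{-4}$ and $|\dot y|\le C\rr^{-5}$. Hence $\rr$ is uniformly Lipschitz in $\zeta_1$, and it extends to $\delta=0$ as a continuous function of $(\chi,\zeta)$. A boundary point is \emph{singular} for $\chi$ if $\rr$ vanishes there.

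\begin{lemma}\label{sep}
\begin{itemize}
\item[i)] There is $\beta>0$ such that $\rr(\zeta)+\rr(\zeta')\ge\beta|\zeta_1-\zeta_1'|$ for all $\chi$ and all boundary points with $\zeta_2=\zeta_2'$ and $|\zeta_1-\zeta_1'|\le\beta$.
\item[ii)] At a boundary point $\zeta$, the limit of $\big(\delta\,h(\zeta-(\delta,0))\big)^2$ as $\delta\to0^+$ is $16$ if $\zeta$ is singular, and $0$ otherwise.
\end{itemize}
\end{lemma}

\Proof
Take characters $\chi_j$, boundary points $\zeta^j$ and scales $\epsilon_j\to0$. Evaluate $(\epsilon_j^4x,\epsilon_j^4y,\epsilon_j^3w,\epsilon_jh)$ at $\zeta^j-(\epsilon_js,0)$. By \eqref{KO}, a subsequence converges locally uniformly on $\{\re s>0\}$. By \eqref{Bloch} and \eqref{loc}, the limit $(X,Y,W,H)$ satisfies
\[
X^2+Y^2=0,\quad Y'=iHX,\quad W'=-2iY,\quad H''=\mu W,\quad|H|\le C/\re s .
\]
So $X=\pm iY$, and Proposition~\ref{Liou} applies to $p=\mp H$. The functions $R_j(s)=\rr(\zeta^j-(\epsilon_js,0))/\epsilon_j$ are uniformly Lipschitz. Therefore one of two cases holds, locally uniformly on the closed half-plane: either $H=0$ and $R_j\to\infty$, or $H=\pm4/(s-s_0)$ and $R_j$ converges to a positive multiple of $|s-s_0|$.

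If i) failed, the choice $\epsilon_j=|\zeta_1^j-\zeta_1'^j|$ would produce a limit of $R_j$ with two zeros. For ii), take $\zeta^j=\zeta$. If $\zeta$ is singular, then $R_j(0)=0$, so $s_0=0$ and $H(1)^2=16$. Otherwise $h$ is bounded near $\zeta$.
\QED

On a boundary segment $\{(\rho(\eta_2)+it,\eta_2)\}$ of length $\beta$, let $t_0$ minimize $\rr$. By i), $\rr\ge\beta|t-t_0|/2$ on this segment. The Lipschitz bound and $\rr\ge\delta/C$ then give $|h|\le1/\rr\le C/(\delta+|t-t_0|)$ at depth $\delta$. Consequently
\begin{equation}\label{L2}
Q_\delta(\chi,\eta_2):=\delta\int_0^1|h^\chi(\rho(\eta_2)-\delta+it,\eta_2)|^2\ud t\le C .
\end{equation}

\subsection{Counting the frequencies}

By Lemma~\ref{wave}-ii),
\[
\Theta(\delta):=\sum_{\lambda>0,\ h_\lambda\ne0}e^{-2\lambda\delta}\le C/\delta .
\]

\begin{lemma}\label{affine}
The function $\rho$ is affine on $I$, and $\liminf_{\delta\to0}\delta\,\Theta(\delta)>0$.
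\end{lemma}

\Proof
\emph{Step 1: $\rho$ is piecewise affine on each $I'$.} Set $a_\lambda(\eta_2)=|h_\lambda|e^{\lambda\rho(\eta_2)+\ell(\lambda)\eta_2}$. By Parseval's identity and \eqref{L2},
\begin{equation}\label{up}
\delta\sum a_\lambda(\eta_2)^2e^{-2\lambda\delta}=\int_GQ_\delta(\chi,\eta_2)\ud\chi\le C .
\end{equation}
By Lemma~\ref{dom}-i) and the compactness of $G$, the point $(\rho(\eta_2),\eta_2)$ is singular for some $\chi$. Lemma~\ref{sep}-ii) gives $|h^\chi(\rho(\eta_2)-2\delta,\eta_2)|\sim2/\delta$. The terms with $\lambda\le0$ contribute $O(1)$, so for small $\delta$
\begin{equation}\label{low}
\sum_{\lambda>0}a_\lambda(\eta_2)e^{-2\lambda\delta}\ge1/\delta .
\end{equation}
Let $v_1,\dots,v_J\in I'$ be such that $\rho$ is not affine between any two of them. For $i\ne j$, the midpoint of $(\rho(v_i),v_i)$ and $(\rho(v_j),v_j)$ lies in $\Omega$. Thus $\sum_\lambda\sqrt{a_\lambda(v_i)a_\lambda(v_j)}$ converges, and so does $\sum_\lambda a_\lambda(v_i)a_\lambda(v_j)$. We add the inequalities \eqref{low} and use the Cauchy--Schwarz inequality together with \eqref{up}:
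\[
\frac{J^2}{\delta^2}\le\Theta(\delta)\sum_{\lambda>0}\Big(\sum_{j=1}^Ja_\lambda(v_j)\Big)^2e^{-2\lambda\delta}\le\Theta(\delta)\Big(\frac{CJ}\delta+O(1)\Big).
\]
Hence $\liminf\delta\Theta(\delta)\ge J/C$. With $J=1$ this is the second assertion. It also shows that $J$ is bounded, so the measure $\rho''$ has finite support in the interior of $I'$.

\emph{Step 2: $\rho$ has no corner.} Suppose that $\rho$ has slopes $\alpha_-\ne\alpha_+$ on two small open intervals $I_-,I_+$ with a common endpoint $v$. Take $I'$ containing both, and pick $v_\pm\in I_\pm$. By \eqref{low}, the Cauchy--Schwarz inequality and $\Theta\le C/\delta$, the integral $\int_GQ_\delta(\chi,v_\pm)\ud\chi$ stays away from $0$ as $\delta\to0$. On the other hand, $Q_\delta(\chi,v_\pm)$ is bounded, and it tends to $0$ if the segment $\{(\rho(v_\pm)+it,v_\pm):0\le t\le1\}$ has no singular point for $\chi$. So this segment has a singular point for a set of $\chi$ of positive measure. By ergodicity, the whole line has one for almost every $\chi$. We can therefore fix a single $\chi$ with singular points $(\rho(v_\pm)+it_\pm,v_\pm)$ for both signs.

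The complex curves
\[
\zeta_1=\rho(v)+\alpha_\pm(\zeta_2-v)+it_\pm,\qquad\re\zeta_2\in I_\pm,
\]
pass through these points and consist of boundary points. Along each of them, the functions $\big(\delta h(\zeta-(\delta,0))\big)^2$ are holomorphic in $\zeta_2$ and uniformly bounded. Their pointwise limit is thus holomorphic, with values in $\{0,16\}$, so it equals $16$. All points of both curves are singular, and by continuity so are their limit points with $\zeta_2=v+i\theta$, $\theta\in\R$. For a given $\theta$, these two singular points are at distance $|t_+-t_-+(\alpha_+-\alpha_-)\theta|$. This distance equals $\beta$ for some $\theta$, which contradicts Lemma~\ref{sep}-i).
\QED

\noindent{\bf Proof of Theorem~\ref{ThRig}.}
By Lemma~\ref{affine} and \eqref{Om},
\[
\Omega=\{\eta:\ \eta_2\in I,\ |\eta_1-\alpha\eta_2|<\rho(0)\}
\]
for some $\alpha\in\R$. On the line $\eta_1=\alpha\eta_2$ the function $d$ is constant. If $I$ were bounded, items i) and ii) of Lemma~\ref{dom} would contradict each other along this line. So $I=\R$, and item iii) gives $\ell(\lambda)=-\alpha\lambda$ whenever $h_\lambda\neq0$. Since $\ell$ is an arbitrary additive map, all frequencies of $h$ lie in $\mathbb Q\omega_0$ for some $\omega_0>0$.

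Let us show the same for $w$. Choose $\ell$ with kernel $\mathbb Q\omega_0$, and let $S^\theta=S^\chi$ with $\chi=e^{i\theta\ell}$, $\theta\in\R$. These real solutions have the same $h$, so they solve the same linear system \eqref{Bloch}, whose matrix is skew-symmetric. The difference $w^\theta-w$ only involves zeros of $K$, hence it is a trigonometric polynomial. So the last two components of $S^\theta-S$ are bounded on the strip $|\im t|<\rho(0)$. The first one is bounded too, because the sum of the squares of the components is constant.

If the continuous curve $\theta\mapsto S^\theta(0)\in\mathbb S^2$ were not constant, it would contain three non-collinear points. Two of the differences $S^\theta-S$ and their cross product would then form a basis of solutions bounded on the strip. Then $S$ would be bounded there, against Lemma~\ref{dom}-i). Hence $S^\theta=S$ for all $\theta$, and all frequencies of $w$ lie in $\mathbb Q\omega_0$.

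Let $T$ be a common period of the finitely many modes of $w$ with $|\lambda|\le N$, where $N$ comes from Lemma~\ref{modes}. By Dirichlet's approximation theorem, $w(\cdot+jT)$ is as close to $w$ in $\mathcal B$ as we wish for a suitable integer $j\ge1$. Lemma~\ref{modes}-ii) gives $w(\cdot+jT)=w$. Then $y$ and $h$ are periodic, and so is $x$ by \eqref{second}, since $h$ is analytic and non-zero.

Finally, let $2\pi/\omega$ be a period. For every $L>0$,
\[
\Theta(\delta)\le\#\{j\ge1:\ j\omega\in\Z,\ j\omega\le L/\delta\}+e^{-2L}\Big(1+\frac1{2\omega\delta}\Big).
\]
With $L$ large, Lemma~\ref{affine} yields the positive lower density.
\QED

\section{Large time behavior and stability analysis}\label{sec:dyn}

\subsection{Resolution}\label{sec:res}

\noindent{\bf Proof of Theorem~\ref{ThRes}.}
We use the representation of Lemma~\ref{wave}-iii). The functions $\U(-t)\Psi(t)-\Psi(0)=\int_0^tw(s)\varrho(\cdot+s)\ud s$ are bounded in $L^2$. By Fatou's lemma, $R=\int_0^\infty w(s)\varrho(\cdot+s)\ud s$ belongs to $L^2$. Set $\Psi_{\rm out}=\Psi(0)+R$ and $D_t=\Psi(t)-\U(t)\Psi_{\rm out}$. Then
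\[
D_t(r)=-\int_0^\infty w(t+s)\varrho(r+s)\ud s=\int_{-t}^0w(t+s)\varrho(r+s)\ud s-R(r-t).
\]
The first expression for $r\ge0$ and the second for $r<0$ give
\begin{equation}\label{tight}
|D_t(r)|\le\frac C{1+|r|}+\mathbf 1_{r<0}|R(r-t)|,
\end{equation}
and the last term tends to $0$ in $L^2$ as $t\to\infty$.

Let $t_j\to\infty$. Since $\dot S$ is bounded, a subsequence of $S(t_j+\cdot)$ converges locally uniformly to some $\tilde S$. We have
\begin{equation}\label{hform}
h(t)=(\mathsf g|\U(t)\Psi(0))-\int_0^tk(s)w(t-s)\ud s,
\end{equation}
where the first term tends to $0$. So $\tilde S$ solves \eqref{Bloch} with $\tilde h=-k*\tilde w$. Next, $R(r-t_j)$ converges pointwise to $\int_\R\tilde w(s)\varrho(r+s)\ud s$, and to $0$ in $L^2_{\rm loc}$. The integral thus vanishes identically, and the spectrum of $\tilde w$ lies in $\{\widehat\varrho=0\}=\Z$. Hence $\tilde S$ is non-radiating. Moreover $D_{t_j}\to\Psi_{\tilde S}(0)$ pointwise, and in $L^2$ by \eqref{tight}. Together with Theorem~\ref{ThRig}, this proves the first assertion.

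Under \eqref{A}, $\mathscr N$ consists of the equilibria and the precessions. A precession does not relax. If there is none, $\mathscr N$ is finite, and the continuous curve $(S(t),D_t)$ converges to one of its points.
\QED

We call the solutions $\tilde S$ obtained above the \emph{limit solutions} of $(S,\Psi)$. Since $\Psi(t_j)\rightharpoonup\Psi_{\tilde S}(0)$, they satisfy
\begin{equation}\label{lsc}
\mathscr E(\tilde S,\Psi_{\tilde S})\le\mathscr E(S,\Psi).
\end{equation}

\subsection{Asymptotic stability}

The linearized system may have eigenvalues embedded in its continuous spectrum. Near $S_\tau$, the cubic term has a sign which prevents them from producing new non-radiating solutions.

\begin{lemma}\label{isol}
Let $\tau=\pm1$. If $S$ is non-radiating and $\sup_t|S(t)-S_\tau|$ is small enough, then $h\equiv0$. So $S$ is either $S_\tau$ or a free oscillation.
\end{lemma}

\Proof
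We write \eqref{second} as
\begin{equation}\label{cubic}
\ddot w+4w-2\tau k*w=2\tau\,\frac{y^2+w^2}{1+\tau x}\,h .
\end{equation}
The left hand side has symbol $L(\lambda)=4-\lambda^2-2\tau K(\lambda)$. Let $\Pi$ retain the finitely many frequencies of $\Z$ where $L$ vanishes. Over the other ones, $\sum(1+|\lambda|)^2|L(\lambda)|^{-2}<\infty$ by Lemma~\ref{wave}-ii). With $\epsilon=\|w\|_\infty+\|y\|_\infty$, the inequalities of Cauchy--Schwarz and Bessel give
\[
\|(1-\Pi)w\|_{\mathcal B}+\|(1-\Pi)h\|_\infty\le C\epsilon^2\|h\|_\infty,\qquad\|h\|_\infty\le C\epsilon .
\]
Suppose that there is a sequence of such solutions with $\epsilon\to0$ and $h\not\equiv0$. Along a subsequence, $w/\epsilon\to W$ in $\mathcal B$ and $h/\|h\|_\infty\to H$ uniformly, where $W$ and $H=\Pi H$ are non-zero real trigonometric polynomials. The product of $H$ with the left hand side of \eqref{cubic} has mean value $0$. Dividing by $\epsilon^2\|h\|_\infty$ and passing to the limit, we find that $(W^2+\dot W^2/4)H^2$ has mean value $0$. This is impossible.
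\QED

\noindent{\bf Proof of Theorem~\ref{ThStab}.}
The minimizers of $V$ are isolated, so their stability follows from \eqref{energy}. The limit solutions of nearby data are then uniformly close to the equilibrium. By Section~\ref{sec:res}, asymptotic stability holds as soon as no other non-radiating solution is uniformly close to it.

For $S_{+1}$, Lemma~\ref{isol} shows that this is the case if $K(2)\ne0$. If $K(2)=0$, there are free oscillations arbitrarily close to the equilibrium, and they do not relax. This proves i).

Let $\kappa>2$. Under \eqref{A} we only have to exclude precessions. For them $h^2+4$ belongs to a finite subset of $[4,\kappa^2)$, whereas $h^2+4=\kappa^2$ at $S_{\kappa,\pm}$. Assume now \eqref{noemb}. Near $S_{\kappa,\pm}$ we have $x=\sqrt{1-y^2-w^2}$. With $v=w\mp\sqrt{1-4/\kappa^2}$ and $\epsilon=\|v\|_\infty+\|\dot v\|_\infty$, equation \eqref{second} becomes
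\[
\ddot v+\kappa^2v-\frac4\kappa k*v=O(\epsilon^2).
\]
The symbol does not vanish on $\Z$. As in Lemma~\ref{isol} we get $\epsilon\le\|v\|_{\mathcal B}\le C\epsilon^2$, so $\epsilon=0$ if it is small.

Finally, the set $\Z/c$ and the bounded function $a\mapsto K(ca)$ do not depend on $c$. Condition \eqref{noemb} holds at $\lambda=0$. Each non-zero $a$ in the locally finite set $\Z/c$ excludes at most one speed, and this speed is at most $C/|a|$.
\QED

\subsection{Instability and its exceptions}

\noindent{\bf Proof of Theorem~\ref{ThInst}.}
Suppose that $S_\tau$ is stable but is not a local minimizer of $V$. Choose data $(S,-w\mathsf g)$ close to it with $V(S)<V(S_\tau)=-2\tau$. By \eqref{lsc} and Lemma~\ref{isol}, the limit solutions are free oscillations close to $S_\tau$, with
\begin{equation}\label{lower}
-2x+\tfrac12\|\Psi_S\|^2<-2\tau .
\end{equation}
This is impossible if $\tau=1$, and there are no free oscillations if $K(2)\ne0$. The first two assertions follow.

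Let now $K(2)=0$, so that $\pm2\in\Z$. Define $\varrho_1$ by $\widehat\varrho_1=\widehat\varrho/(4-\omega^2)$, which is bounded and rapidly decreasing, and set
\[
k_1(t)=\frac12\int_0^t\sin(2(t-s))k(s)\ud s=-\frac12\int_t^\infty\sin(2(t-s))k(s)\ud s .
\]
Then $\varrho=\varrho_1''+4\varrho_1$, $k=k_1''+4k_1$, $k_1(0)=k_1'(0)=0$, and $k_1,k_1'=O(t^{-2})$. Replacing $\sigma$ by $\gamma\sigma$ multiplies $\varrho_1$ by $\gamma$ and $k_1$ by $\gamma^2$. We keep the same notation for the rescaled functions. Since $\varrho_1\perp\varrho_1'$, there is $C_0$, independent of $\gamma$, such that
\begin{equation}\label{equiv}
C_0^{-1}\gamma^2(1-x^2)\le\|w\varrho_1'+2y\varrho_1\|^2\le C_0\gamma^2(1-x^2)\quad\text{on }\mathbb S^2 .
\end{equation}
For a free oscillation, two integrations by parts give $\Psi_S=w\varrho_1'+2y\varrho_1$. If $\gamma^2\ge4C_0$, then \eqref{lower} fails for $\tau=-1$ and $x\le0$. So $S_{-1}$ is unstable.

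Let $\gamma$ be so small that $2\|k_1\|_{L^1(0,\infty)}<1$ and $C_0\gamma^2<1$. Take data at distance $\epsilon$ from the equilibrium $(S_{-1},0)$. By \eqref{hform} and \eqref{second},
\[
h(t)=(\mathsf g|\U(t)\Psi(0))-k_1'(t)w(0)-k_1(t)\dot w(0)+2\int_0^tk_1(t-s)(hx)(s)\ud s .
\]
The representative of $\mathsf g$ has the bounded Fourier transform $i\widehat\varrho/\omega$, so the first term is $O(\epsilon)$ in $L^2\cap L^\infty$. Since $|x|\le1$, Young's inequality gives $\|h\|_{L^2(0,\infty)}\le C\epsilon$, and then $\|h\|_{L^\infty(0,\infty)}\le C\epsilon$. The same integrations by parts in \eqref{Duh}, and the boundedness of $\widehat\varrho_1$, give
\[
\Psi(t)=w(t)\varrho_1'+2y(t)\varrho_1+O(\epsilon)\quad\text{in }\mathbb H,\text{ uniformly for }t\ge0 .
\]
Since $\mathscr E=2+O(\epsilon)$, we deduce from \eqref{energy} and \eqref{equiv} that
\[
2(1+x)=\tfrac12\|\Psi\|^2+O(\epsilon)\le C_0\gamma^2(1+x)+O(\epsilon).
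\]
Thus $1+x$ and $\|\Psi\|^2$ remain $O(\epsilon)$, and $S_{-1}$ is stable.
\QED

\subsection{Examples}

As in \cite{Sch,BW}, we use spherical shells.

\medskip\noindent{\bf Proof of Proposition~\ref{PrEx}.}
Let $\sigma(z)=m(|z|)/|z|$, where $0\le m\in C_c^\infty(0,2\pi)$ is symmetric about $\pi$. Averaging the kernel $e^{-ia|z-z'|}/(4\pi|z-z'|)$ over spheres gives
\[
K(ca)=\frac{4\pi}a\iint m(r)m(r')\sin\big(a\min(r,r')\big)e^{-ia\max(r,r')}\ud r\ud r' .
\]
The imaginary part is $-\frac{4\pi}a\big(\int m(r)\sin(ar)\ud r\big)^2$, and by symmetry
\[
\int m(r)\sin(ar)\ud r=\sin(a\pi)\int m(r)\cos(a(r-\pi))\ud r .
\]
Hence $c\mathbb Z\subset\Z$, and for integers $j\ge1$
\[
K_j:=K(cj)=-\frac{2\pi}j\iint m(r)m(r')\sin(j|r-r'|)\ud r\ud r',
\]
which does not depend on $c$.

i) Let $m$ consist of two translates of a narrow even bump, centered at $\pi\pm b$. Then $K_1<0$ for $b=\pi/4$ and $K_1>0$ for $b=3\pi/4$. So $K_1=0$ for some $b$, and we take $c=2$.

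ii) Let $m$ be a single narrow bump at $\pi$, so small that $\sup|K|<1$. Then $K_1<0$ and $\Z\cap(0,c)=\emptyset$. We look for $w(t)=W(ct)$ with $W$ small, even and $2\pi$-periodic, and we set $y=-\dot w/2$, $x=\sqrt{1-y^2-w^2}$. This is a non-radiating solution provided
\[
\mathcal F(c,W):=c^2W''+4W-2\sqrt{1-W^2-c^2W'^2/4}\ \mathcal KW=0,
\]
where $\mathcal K$ multiplies $\cos(j\cdot)$ by $K_j$, and $K_0=\kappa$. Near $W=0$, the map $\mathcal F$ is smooth from even periodic $H^2$ functions to even periodic $L^2$ functions. The operator $D_W\mathcal F(c,0)$ is diagonal, with entries $4-c^2j^2-2K_j$. At $c_0=\sqrt{4-2K_1}>2$ only the entry $j=1$ vanishes, and its derivative in $c$ is not zero. So the kernel is spanned by $\cos$, and the range has codimension one and does not contain $\partial_cD_W\mathcal F(c_0,0)\cos$. Under these conditions, the theorem of Crandall and Rabinowitz \cite{CR} provides zeros $(c_0+o(1),\epsilon\cos+o(\epsilon))$ of $\mathcal F$ as $\epsilon\to0$. For small $\epsilon\neq0$, the function $h$ is not constant because $K_1\ne0$, and $K(2)\ne0$ because $2\in(0,c)$.
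\QED

\appendix
\section{Proof of Lemma~\ref{wave}}\label{app}

i) In polar coordinates, $k(t)=\int_0^\infty\omega^{n-2}\Sigma(\omega)\sin(\omega t)\ud\omega$. Here $\Sigma$ is a positive multiple of $\int_{\mathbb S^{n-1}}|\widehat\sigma(\omega\vartheta/c)|^2\ud\vartheta$, an even Schwartz function. So $k$ is smooth and odd, and $k'(0)=c^2\|\sigma\|_{L^2}^2$. The odd extension of $\omega^{n-2}\Sigma$ is a Schwartz function if $n$ is odd, and its third derivative is a finite measure if $n\ge4$. The same holds after multiplication by $\omega^j$, which gives the decay.

ii) Fourier inversion gives $\im K(\omega)=-\frac\pi2\omega^{n-2}\Sigma(\omega)$ for $\omega>0$, whence $\Z=\{\im K=0\}$. Choose $\vartheta\in\mathbb S^{n-1}$ such that $E(\omega)=\omega\,\widehat\sigma(\omega\vartheta/c)$ is not identically zero. This entire function has exponential type, decreases rapidly on $\R$ and vanishes on $\Z$. Jensen's formula gives the counting bound. Two integrations by parts show that $\omega^2K(\omega)\to-\mu$ as $|\omega|\to\infty$. So the real zeros of $K$ form a bounded, hence finite, subset of $\Z$. If $E$ vanishes to order $q$ at $\nu$, the Paley--Wiener theorem applied to a multiple of $E(\omega)/(\omega-\nu)^q$ gives $\varphi_\nu$.

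iii) Up to a constant factor, $(\psi,\varpi)\mapsto a=|\xi|\widehat\psi+i\widehat\varpi/c$ is a real-linear isometry from $\mathbb H$ onto $L^2(\R^n;\mathbb C)$. It turns $\U(t)$ into the multiplication by $e^{-ic|\xi|t}$, and $\mathsf b$ into $-ic\widehat\sigma$. We set $\widehat f(\omega)(\vartheta)=C\omega^{(n-1)/2}a(\omega\vartheta/c)$ for $\omega>0$, and $\widehat f(-\omega)=\overline{\widehat f(\omega)}$. For a suitable $C$, this is the required identification, and the properties of $\widehat\varrho$ can be read on the formula. Since $n\ge3$, $\widehat\varrho$ is integrable and its second derivative is a finite measure, which gives the decay of $\varrho$.
\QED

\end{document}
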